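\documentclass{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pt}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp and Time-Uniform Diffusion Approximations for\\ Load Balancing with Individually Heterogeneous Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

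\begin{document}
\maketitle

\begin{abstract}
We study Join-the-Shortest-Queue (JSQ) systems with $n$ individually heterogeneous servers and infinite buffers in the Halfin--Whitt regime. B\"uke, Mukhopadhyay and Tekin proved that such systems converge on finite time intervals to a measure-valued reflected diffusion. We show that the approximation holds uniformly over all time, and we determine its accuracy. The tie-breaking rule enters through one number, its discrepancy $\varepsilon_n$. Sample paths are approximated with error $O(n^{-1/4}+\varepsilon_n)$ and stationary expectations with error $O(n^{-1/2}+\varepsilon_n)$, and both exponents are optimal. Random tie-breaking has $\varepsilon_n=O(n^{-1/2})$. When ties go to the fastest server, the stationary error depends on the edges of the service-rate distribution. For uniformly distributed rates it is of exact order $n^{-1/2}\log n$, and an explicit drift correction removes the logarithm. In that case the mean number of jobs is within $O(1)$ of the best tie-breaking rule and within $O(\log n)$ of the best routing policy of any kind.
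\end{abstract}

\section{Introduction}

A dispatcher in a large service system must assign each job, on arrival, to one of many parallel queues. The Join-the-Shortest-Queue (JSQ) policy is the benchmark for this task, and diffusion limits in the Halfin--Whitt regime \cite{HW81} are the standard way to approximate its performance. To use such a limit for a system of a given size, one needs to know how large the error is and whether it grows with time.

For identical servers, Eschenfeldt and Gamarnik \cite{EG18} identified the limit as a two-dimensional reflected diffusion. Braverman \cite{Bra20} proved convergence of the stationary distributions, and Banerjee and Mukherjee \cite{BM19} studied the tails of the limit. You \cite{You26} recently extended stationary convergence, including convergence of means, to a large class of policies that give priority to idle servers. The only error bound we know of in this regime is that of Braverman \cite{Bra23}. It has order $n^{-1/2}$, and it applies to identical servers, finite buffers and test functions with two bounded derivatives.

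Individually heterogeneous servers were first analyzed with a shared queue, by Atar \cite{Ata08} and by B\"uke and Qin \cite{BQ23}. For dedicated queues and finitely many server pools, Bhambay et al.\ \cite{BBM25} obtained the diffusion limit of Join-the-Fastest-Shortest-Queue (JFSQ) and proved its asymptotic optimality in distribution. Liu and Ying \cite{LY25} proved that waiting vanishes under JFSQ with individual rates and finite buffers.

The closest work is that of B\"uke, Mukhopadhyay and Tekin \cite{BMT26}. Their Theorem~4.1 gives a measure-valued diffusion limit for general tie-breaking rules, on finite time intervals and without a rate. Their stationary results assume finite buffers, and their interchange of limits (Corollary~4.9) also assumes that the diffusion has a unique invariant law. They ask for convergence rates analogous to those of \cite{Bra23}, and whether JFSQ is asymptotically optimal for the mean response time.

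In this paper we answer both questions, with infinite buffers. We treat limits whose fairness and routing measures do not change over time, which includes every example in \cite{BMT26}.

\subsection{Contributions}
\begin{enumerate}
\item[(C1)] \textbf{A diffusion approximation for all time.} One coupling keeps the system within $O(n^{-1/4}+\varepsilon_n)$ of the diffusion, in mean, on every unit time interval. The exponent $1/4$ cannot be improved (Theorem~\ref{thm:path}).
\item[(C2)] \textbf{The optimal stationary rate.} The diffusion always has a unique invariant law, and the stationary error is $O(n^{-1/2}+\varepsilon_n)$ (Theorem~\ref{thm:stat}). Even for identical servers this improves on \cite{Bra23}: buffers are infinite, the total number of jobs is approximated in Wasserstein distance, and there is a matching lower bound.
\item[(C3)] \textbf{The accuracy of the JFSQ limit.} We give two-sided bounds for every profile of service rates. They show that the rate $n^{-1/2}$ fails in general (Theorem~\ref{thm:jfsq}).
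\item[(C4)] \textbf{Second-order optimality of JFSQ.} We bound the excess mean number of jobs under JFSQ, relative to all tie-breaking rules and to all routing policies (Theorem~\ref{thm:opt}).
\end{enumerate}

Several ingredients come from earlier work. The stationary analysis follows the generator form of Stein's method \cite{Gur14,BD17,Bra23}. The non-expansion inequality in Proposition~\ref{prop:contr} is a measure-valued version of \cite[Proposition~2]{PY26}, and its combination with a Lyapunov function is in the spirit of \cite{HMS11}. The use of strong approximations for Markov chains goes back to Kurtz \cite{Kur78}. Idle servers above a speed threshold are also counted in \cite{LY25}, and the comparison system in Section~\ref{sec:opt} is taken from \cite{BBM25,BMT26}. The observation behind (C2) is that the measure-valued coordinate acts on the idle servers only through a deterministic drift. The Cameron--Martin formula therefore supplies the missing derivative bounds, in the manner of Bismut's formula, although the diffusion is degenerate and infinite-dimensional.

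Sections~\ref{sec:not} and~\ref{sec:model} set up the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:aux} analyzes the diffusion. Sections~\ref{sec:path} and~\ref{sec:stat} prove the process-level and stationary results. The appendices contain the moment bounds and the calculations for specific rules.

\section{Notation}\label{sec:not}

Fix $0<a\le1\le b$ and $K\ge2$, and put $\SSS=[a,b]$ and $\delta=n^{-1/2}$. The letters $C$ (large) and $\gamma$ (small) denote positive constants that depend only on $a,b,K$ and may change between occurrences. Statements about the $n$th system are made for $n\ge n_0(a,b,K)$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\II(\cdot)$ for an indicator, $\iota$ for the identity function and $\pt_\mu$ for the unit mass at $\mu$.

For a function $\phi$ and a finite signed measure $\zeta$ on $\SSS$, $\ip{\phi}{\zeta}$ is the integral and $\phi\zeta$ is the measure with density $\phi$. We use the dual pair of norms
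\[
\|\zeta\|=|\zeta(\SSS)|+\int_a^b|\zeta((u,b])|\,du,\qquad \|\phi\|_*=\max\{|\phi(a)|,\operatorname{Lip}\phi\}.
\]
The first is equivalent to the Kantorovich--Rubinstein norm. We have $\|\phi\zeta\|\le C\|\phi\|_*\|\zeta\|$, and in particular $\|e^{-\iota t}\zeta\|\le Ce^{-at/2}\|\zeta\|$.

The state space $E$ consists of pairs $x=(i,\xi)$, where $i\ge0$ and $\xi$ is a finite positive measure on $\SSS$. We set $|x|=i+\xi(\SSS)$ and $d(x,x')=|i-i'|+\|\xi-\xi'\|$. The symbol $w$ stands for a weight $C(1+|x|)^C$ at the current state. A map on $E$ is \emph{$w$-Lipschitz} if its values at $x$ and $x'$ differ by at most $(w(x)+w(x'))d(x,x')$.

Subscripts $i$ denote derivatives in $i$. A \emph{$\xi$-derivative} of $h$ is a continuous map $Dh$ from $E$ to the Lipschitz functions on $\SSS$ such that
\[
h(i,\xi')-h(i,\xi)=\int_0^1\ip{Dh(i,\xi+s(\xi'-\xi))}{\xi'-\xi}\,ds.
\]
Comparing $h$ at $\xi+s\zeta^+$ and $\xi+s\zeta^-$ as $s\downarrow0$ shows that
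\begin{equation}\label{eq:lipD}
\|Dh(i,\xi)\|_*\le L\quad\text{if $h(i,\cdot)$ is $L$-Lipschitz near $\xi$.}
\end{equation}

\section{The Model Description and Related Stochastic Processes}\label{sec:model}

The $n$th system has $n$ servers with infinite buffers. Jobs arrive according to a Poisson process $A$ of rate $\Lambda$. Server $k$ has a Poisson process $S_k$ of potential service completions, of rate $\mu_k$, and holds $q_k(t)$ jobs. These are independent Poisson processes with respect to a common filtration. A \emph{routing policy} sends a job arriving at time $t$ to server $k$ with a predictable probability $p_k(t)$. It is a \emph{tie-breaking rule} if it only uses shortest queues. Unless stated otherwise, we consider tie-breaking rules.

\begin{assumption}\label{asm:rates}
The rates satisfy $\mu_k\in\SSS$, $|\Lambda-n|\le K\sqrt n$ and $\beta_n:=\delta(\sum_k\mu_k-\Lambda)\in[1/K,K]$.
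\end{assumption}

If the rates are random, our results apply conditionally on them. We write $F_n$ for their empirical law and its distribution function. Define
\[
I^n=\delta\sum_k\II(q_k=0),\qquad \xi^n=\delta\sum_{k:\,q_k\ge2}\pt_{\mu_k},\qquad H^n=\delta\sum_k(q_k-2)^+,\qquad X^n=(I^n,\xi^n).
\]
In the notation of \cite{BMT26}, $I^n=-X_1^n$, $\xi^n=\xi^n_2$ and $\beta_n=\varsigma^n+\nu^n$. We also use
\[
Y^n=\xi^n(\SSS),\qquad Z^n=Y^n-I^n,\qquad R^n=\ip{\iota}{\xi^n},\qquad J^n=\delta\sum_{k:\,q_k=0}\mu_k .
\]
The number of jobs is $n+\sqrt n(Z^n+H^n)$, and the number of waiting jobs is $\sqrt n(Y^n+H^n)$. Let $g_t=\sum_kp_k(t)\pt_{\mu_k}$ and $\bar U^n(t)=\Lambda\delta\int_0^t\II(I^n=0)\,ds$. For a function $\phi$ of the state, $\cG\phi$ denotes its drift, so that $\phi-\int\cG\phi\,dt$ is a local martingale. We drop the superscript $n$ when only the $n$th system is involved.

\begin{assumption}\label{asm:init}
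Either $(q,p)$ is stationary, or $q(0)$ is deterministic with $H^n(0)=0$ and $|X^n(0)|\le K$.
\end{assumption}

Both assumptions are in force throughout. The approximating diffusion $X=(I,\xi)$ has parameters $\beta\in[1/(2K),K]$, $c\in\SSS$ and a probability measure $G$ on $\SSS$. It solves
\begin{equation}\label{eq:sde}
\begin{aligned}
I(t)&=I(0)+\beta t-\sqrt2W(t)-\int_0^t\bigl(cI(s)+\ip{\iota}{\xi(s)}\bigr)ds+U(t)\ge0,\\
\xi(t)&=\xi(0)-\int_0^t\iota\xi(s)\,ds+U(t)G,
\end{aligned}
\end{equation}
where $W$ is a standard Brownian motion and $U$ is nondecreasing, starts at $0$ and increases only when $I=0$. This is the limit in \cite[Theorem~4.1]{BMT26} when the fairness process has mean $c$, the routing process is $u\mapsto uG$ and the higher levels are empty. We define $Y,Z,R$ as above and note that $dZ=(cI-\beta)dt+\sqrt2\,dW$.

\begin{definition}
The \emph{discrepancy} of the system from $(\beta,c,G)$ is $\varepsilon_n=\varepsilon_n^{\rm idle}+\varepsilon_n^{\rm busy}$, where
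\[
\varepsilon_n^{\rm idle}=\sup_{s\ge0}\Bigl\|\sup_{t\in[s,s+1]}|\Theta(t)-\Theta(s)|\Bigr\|_2,\qquad
\varepsilon_n^{\rm busy}=\sup_{s\ge0}\Bigl\|\sup_{t\in[s,s+1]}\|\Xi(t)-\Xi(s)\|\Bigr\|_2,
\]
$\Theta(t)=\int_0^t(J^n-cI^n+\beta-\beta_n)\,ds$ and $\Xi(t)=\int_0^t(g_s-G)\,d\bar U^n(s)$.
\end{definition}

These two terms are quantitative counterparts of the two hypotheses in \cite[Theorem~4.1]{BMT26}, namely convergence of the fairness process and of the routing process.

Our moment bounds rest on the function $\varphi(x)=\bigl(1+(\xi(\SSS)-i)^2+(b/a)i^2\bigr)^{1/2}$, which is comparable to $1+|x|$. They are proved in Appendix~\ref{app:mom}.

\begin{lemma}\label{lem:mom}
\begin{enumerate}[(i)]
\item For some $\theta=\theta(a,b,K)>0$, $\cV=e^{\theta\varphi}$ satisfies $\EE_x\cV(X(t))\le e^{-\gamma t}\cV(x)+C$. Hence $\sup_t\EE_x(1+|X(t)|)^p\le C_p(1+|x|)^p$ for all $p\ge1$.
\item For all $s\ge0$ and $p\ge1$, we have $\|\bar U^n(s+1)-\bar U^n(s)\|_p\le C_p$ and
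\[
\EE\sup_{[s,s+1]}e^{\gamma(|X^n|+H^n)}\le C,\qquad \PP\Bigl(\sup_{[s,s+1]}H^n>0\Bigr)\le Ce^{-\gamma\sqrt n}.
\]
\end{enumerate}
Markovian rules have a stationary version. Part (ii) also holds if the servers are reassigned to the queues in a non-anticipating way.
\end{lemma}

Part (ii) removes the finite-buffer assumption from the stationary bounds in \cite[Theorem~4.8]{BMT26}, for rates satisfying Assumption~\ref{asm:rates}.

\section{Main Results}\label{sec:main}

Our first result is a time-uniform and quantitative form of the diffusion limit.

\begin{theorem}\label{thm:path}
The system can be coupled with the solution $X$ of \eqref{eq:sde} started at $X^n(0)$ so that
\[
\sup_{s\ge0}\ \EE\sup_{t\in[s,s+1]}\bigl[d(X^n(t),X(t))+H^n(t)\bigr]\le C(n^{-1/4}+\varepsilon_n).
\]
Conversely, suppose that initially $\lfloor\sqrt n\rfloor$ servers are idle, $\lfloor\sqrt n\rfloor$ hold two jobs and the rest hold one. Then $\EE\sup_{[0,1]}d(X^n,X)\ge n^{-1/4}/C$ for every rule and every coupling with any solution of \eqref{eq:sde}.
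\end{theorem}

Stationary expectations are approximated more accurately than paths. Let $\cH$ be the class of functions $h(x)=h_0(\xi(\SSS)-i)+h_1(x)$, where $h_0$ is $1$-Lipschitz and $h_1$ has a $\xi$-derivative with
\begin{equation}\label{eq:class}
|h_1(x)-h_1(x')|+\|Dh_1(x)-Dh_1(x')\|_*\le(1+|x|+|x'|)^2d(x,x').
\end{equation}
Up to a constant factor, $\cH$ contains all Lipschitz functions of $I$, all Lipschitz functions of $Z$, and all functions of $I,\ip{\phi_1}{\xi},\dots,\ip{\phi_m}{\xi}$ with bounded first and second derivatives, for Lipschitz $\phi_j$.

\begin{theorem}\label{thm:stat}
The diffusion \eqref{eq:sde} has a unique invariant law $\pi$. For a stationary system, $d_n:=\sup_{h\in\cH}|\EE h(X^n)-\pi h|$ satisfies
\[
\tfrac15n^{-1/2}\le d_n\le C(n^{-1/2}+\varepsilon_n).
\]
\end{theorem}

For identical servers we may take $a=b=c=1$, $G=\pt_1$ and $\beta=\beta_n$, and then $\varepsilon_n=0$. To treat heterogeneous servers, put $m_n(u)=n^{-1}\sum_{\mu_k\le u}\mu_k$ and
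\[
\omega_{n,r}=\int_a^b\frac{du}{(1+\sqrt nF_n(u))^r},\qquad
\omega_n^+(\gamma)=\int_a^be^{-\gamma\sqrt n(1-F_n(u))}du,\qquad
\varrho_n=\int_a^b\frac{du}{1+\sqrt n\,m_n(u)}.
\]
Since $aF_n\le m_n\le bF_n$, $\varrho_n$ is comparable to $\omega_{n,1}$. The next result, proved in Appendix~\ref{app:rules}, allows any listed rule for idle servers to be combined with any listed rule for busy servers.

\begin{proposition}\label{prop:rules}
\begin{enumerate}[(i)]
\item If idle servers are chosen uniformly at random or longest-idle-first, then $\varepsilon_n^{\rm idle}\le Cn^{-1/2}$ for $\beta=\beta_n$ and $c=c_n:=\sum_k\mu_k^2/\sum_k\mu_k$.
\item If the fastest idle server is chosen, then $\varepsilon_n^{\rm idle}\le C\omega_{n,1}$ for $\beta=\beta_n$ and $c=a$. In stationarity, $\varepsilon_n^{\rm idle}\le C(n^{-1/2}+\omega_{n,2})$ for $\beta=\beta_n-\varrho_n$ and $c=a$.
\item If ties among busy servers are broken uniformly at random, then $\varepsilon_n^{\rm busy}\le Cn^{-1/2}$ for $G=F_n$. If they go to the fastest server, then $\varepsilon_n^{\rm busy}\le C\omega_n^+(\gamma)$ for $G=\pt_b$.
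\end{enumerate}
\end{proposition}

Thus random tie-breaking attains the optimal rates $n^{-1/4}$ and $n^{-1/2}$. By Lemma~\ref{lem:mom}, changing the parameters changes $\varepsilon_n$ by at most $C(|\Delta\beta|+|\Delta c|+\|\Delta G\|)$. So $F_n$ may be replaced by a limit law $F$ whenever $\sup|F_n-F|=O(n^{-1/2})$, as holds in probability for i.i.d.\ rates. For JFSQ the additional terms cannot be avoided.

\begin{theorem}\label{thm:jfsq}
Consider the stationary JFSQ system. For $(\beta,c,G)=(\beta_n,a,\pt_b)$,
\[
C^{-1}\bigl(n^{-1/2}+\omega_{n,1}+\omega_n^+(C)\bigr)\le d_n\le C\bigl(n^{-1/2}+\omega_{n,1}+\omega_n^+(\gamma)\bigr).
\]
If $\varrho_n\le\beta_n/2$, the corrected parameters $(\beta_n-\varrho_n,a,\pt_b)$ give $d_n\le C(n^{-1/2}+\omega_{n,2}+\omega_n^+(\gamma))$.
\end{theorem}

The last theorem concerns optimality. Let $h(z,y)$ be nondecreasing in both variables, with first and second partial derivatives bounded by $1$. For a policy $\sigma$ with a stationary version, write $h^\sigma$ for the stationary mean of $h(Z^n+H^n,Y^n+H^n)$.

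\begin{theorem}\label{thm:opt}
We have
\[
h^{\rm JFSQ}\le h^\sigma+C\bigl(n^{-1/2}+\omega_{n,r}+\omega_n^+(\gamma)\bigr),
\]
with $r=2$ for every tie-breaking rule $\sigma$, and with $r=1$ for every routing policy $\sigma$.
\end{theorem}

If $F_n\Rightarrow F$ and the support of $F$ contains $a$ and $b$, as in \cite{BMT26}, then the error tends to $0$ by dominated convergence. Taking $h=z$ and applying Little's law, JFSQ minimizes the mean response time among all routing policies up to $o(n^{-1/2})$. Evaluating the integrals gives more when the edges of $F$ are regular.

\begin{corollary}
Suppose that $a<b$, $\sup|F_n-F|=O(n^{-1/2})$, $F(a+s)\asymp s^p$ and $1-F(b-s)\asymp s^q$ for $0<s<b-a$, where $p,q>0$. The stationary error of the uncorrected JFSQ diffusion satisfies
\[
d_n\asymp n^{-1/(2q)}+\begin{cases}n^{-1/2},&p<1,\\ n^{-1/2}\log n,&p=1,\\ n^{-1/(2p)},&p>1.\end{cases}
\]
If $p,q\le1$, for instance if $F$ is uniform, the corrected diffusion has $d_n\asymp n^{-1/2}$. The mean number of jobs under JFSQ then exceeds that under any tie-breaking rule by at most $O(1)$. It exceeds that under any routing policy by at most $O(\log n)$, and by at most $O(1)$ if $p<1$.
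\end{corollary}

The logarithm is already visible in the mean number of idle servers, so it also appears in the metric of \cite{Bra23}. For finitely many pools, each containing a positive fraction of the servers, the three error terms $\omega_{n,1}$, $\omega_{n,2}$ and $\omega^+_n$ are $O(n^{-1/2})$.

\section{Auxiliary Estimates for the Limiting Diffusion}\label{sec:aux}

\subsection{Stability and Contraction}

\begin{lemma}\label{lem:pert}
Let $X$ solve \eqref{eq:sde}. Let $X'$ solve the same equations, with the same $W$, after c\`adl\`ag terms $\psi(t)$ and $\chi(t)$ are added to the two right-hand sides. For $T\le2$,
\[
\sup_{[0,T]}d(X,X')\le C\Bigl(d(X(0),X'(0))+\sup_{[0,T]}(|\psi|+\|\chi\|)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $r$ be the bracket on the right. The one-dimensional reflection map is Lipschitz in the supremum norm, so $|I-I'|+|U-U'|\le Cr+C\int_0^td(X,X')\,ds$ on $[0,t]$. The second equation gives the same bound for $\|\xi-\xi'\|$. Apply Gronwall's inequality.
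\end{proof}

The same estimate makes Picard iteration converge, so \eqref{eq:sde} has a unique solution for every continuous input; see also \cite[Lemma~6.1]{BMT26}. Let $X^x$ be the solution started at $x$, with all solutions driven by the same $W$.

\begin{proposition}\label{prop:contr}
For all $x,x'\in E$ and $t\ge0$,
\begin{equation}\label{eq:contr}
\Bigl\|\sup_{s\ge t}d(X^x(s),X^{x'}(s))\Bigr\|_4\le C\,d(x,x')\,\rho_t,\qquad \rho_t:=\min\bigl\{1,e^{C(|x|+|x'|)-\gamma t}\bigr\}.
\end{equation}
There is a unique invariant law $\pi$, and $\pi\cV\le C$.
\end{proposition}

\begin{proof}
\emph{Non-expansion.} Let $\Delta$ denote the difference between the two solutions and put $r=d(x,x')$. Then
\[
\Delta\xi(t)=e^{-\iota t}\Delta\xi(0)+y_tG,\qquad y_t(\mu)=\int_0^te^{-\mu(t-s)}d\Delta U(s).
\]
The process $\Delta I$ is continuous and of finite variation, with
\[
d\Delta I=-\bigl(c\Delta I+\ip{\iota y_t}{G}+k_t\bigr)dt+d\Delta U,\qquad k_t=\ip{\iota e^{-\iota t}}{\Delta\xi(0)},\qquad |k_t|\le Cre^{-at/2}.
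\]
Where $\Delta I\neq0$, only the smaller solution can be reflected, so $\operatorname{sgn}(\Delta I)\,d\Delta U=-|d\Delta U|$. On $\{\Delta I=0\}$ the measure $d\Delta I$ vanishes, so $d\Delta U=(\ip{\iota y_t}{G}+k_t)dt$. In both cases
\[
d|\Delta I|+|d\Delta U|\le\bigl(\ip{\iota|y_t|}{G}+|k_t|\bigr)dt .
\]
Also $d|y_t(\mu)|\le-\mu|y_t(\mu)|dt+|d\Delta U|$. Hence $L(t)=|\Delta I(t)|+\ip{|y_t|}{G}$ satisfies $dL\le|k_t|dt$. In particular $L\le C_0r$ at all times, and
\begin{equation}\label{eq:tail}
\sup_{s\ge t}d(X^x(s),X^{x'}(s))\le C\bigl(L(t)+re^{-at/2}\bigr).
\end{equation}

\emph{Contraction away from the boundary.} If neither solution is reflected on $[s,s+1]$, the equations are linear there. Solving them gives $L(s+1)\le(1-\eta)L(s)+\int_s^{s+1}|k_t|dt$ for a constant $\eta>0$, because $e^{-c}\le e^{-a}$ and
\[
e^{-\mu}+\int_0^1\mu e^{-\mu t}e^{-c(1-t)}dt=1-\int_0^1\mu e^{-\mu t}(1-e^{-c(1-t)})\,dt\le1-\eta .
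\]
Call block $l$ \emph{good} if $I^x\ge1$ on $[2l+1,2l+2]$. Let $\Gamma(j,m)$ be the number of good blocks $l$ with $j\le l<m$. If $C_0r<1$, then neither solution is reflected in the second half of a good block. Therefore, for $m\ge1$,
\begin{equation}\label{eq:Lsum}
L(2m)\le Cr\sum_{l<m}e^{-al}(1-\eta)^{\Gamma(l+1,m)} .
\end{equation}

\emph{Good blocks are frequent.} By Lemma~\ref{lem:mom}, $\EE_x\cV(X(2))\le\lambda\cV(x)+C_1$ with $\lambda<1$. Put $K_1=2C_1/(1-\lambda)$ and suppose $\cV(x)\le K_1$. If the input $\sqrt2W(t)$ is replaced by $-Mt$, with $M$ a large constant, then there is no reflection and $I\ge2$ on $[1,2]$. Brownian motion stays in any uniform neighborhood of this path with positive probability. By Lemma~\ref{lem:pert}, block $0$ is thus good with probability at least a constant $p_0>0$. With $M_1=2C_1/(\eta p_0)$, we get for every $x$
\[
\EE_x\bigl[(1-\eta)^{\Gamma(0,1)}(M_1+\cV(X(2)))\bigr]\le M_1\bigl(1-\eta p_0\II(\cV(x)\le K_1)\bigr)+\lambda\cV(x)+C_1\le e^{-\gamma}(M_1+\cV(x)).
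\]
The Markov property gives $\EE_x(1-\eta)^{\Gamma(j,m)}\le Ce^{-\gamma(m-j)}\cV(x)$.

By \eqref{eq:tail} and \eqref{eq:Lsum}, the supremum in \eqref{eq:contr} is at most $Cr$ and has mean at most $Cre^{-\gamma t}\cV(x)$. This proves \eqref{eq:contr} when $C_0r<1$. For general $x,x'$, subdivide the segment joining them and use the triangle inequality.

The process is Feller and $\cV$ has compact sublevel sets, so an invariant law exists by the Krylov--Bogolyubov theorem. Any invariant law satisfies $\pi(\cV\wedge M)\le\pi((e^{-\gamma t}\cV+C)\wedge M)$ by Jensen's inequality. Letting $t$ and then $M$ tend to infinity gives $\pi\cV\le C$. Uniqueness follows from \eqref{eq:contr}.
\end{proof}

\subsection{The Poisson Equation}

Define $\cA f=f_{ii}+(\beta-ci-\ip{\iota}{\xi})f_i-\ip{Df}{\iota\xi}$. We call $f$ \emph{regular} if it is $C^2$ in $i$ and has a $\xi$-derivative, and if $f$, $f_i$, $f_{ii}$ and $Df$ are bounded by $w$ and are $w$-Lipschitz.

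\begin{proposition}\label{prop:poisson}
For every $h\in\cH$ there is a regular $f$ such that
\begin{equation}\label{eq:poisson}
\cA f=\pi h-h,\qquad f_i(0,\xi)+\ip{Df(0,\xi)}{G}=0 .
\end{equation}
If $h_0=0$, one can take $f=\int_0^\infty(P_th-\pi h)\,dt$, where $P_t$ is the semigroup of $X$.
\end{proposition}

\begin{proof}
First let $h_0=0$ and, without loss of generality, $h(0,0)=0$. By Lemma~\ref{lem:mom} and Proposition~\ref{prop:contr},
\[
|P_th(x)-P_th(x')|\le(w(x)+w(x'))\,d(x,x')\,\rho_t .
\]
Since $\int_0^\infty\rho_t\,dt\le C(1+|x|+|x'|)$, the function $f$ is well defined, bounded by $w$ and $w$-Lipschitz.

\emph{The $\xi$-derivative.} Let $\xi+\zeta\ge0$ and $k_\zeta(s)=\ip{\iota e^{-\iota s}}{\zeta}$. The solution from $(i,\xi+\zeta)$ is obtained by solving from $x=(i,\xi)$ with input $W+2^{-1/2}\int_0^\cdot k_\zeta\,ds$ and then adding $e^{-\iota t}\zeta$ to the measure. Put $N_t(\zeta)=2^{-1/2}\int_0^tk_\zeta\,dW$. The Cameron--Martin formula gives
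\[
P_th(i,\xi+\zeta)=\EE\Bigl[h\bigl(I^x(t),\xi^x(t)+e^{-\iota t}\zeta\bigr)\exp\Bigl(N_t(\zeta)-\tfrac14\int_0^tk_\zeta^2\,ds\Bigr)\Bigr].
\]
Differentiating, we find that $P_th$ has the $\xi$-derivative
\[
\ip{DP_th(x)}{\zeta}=\EE\bigl[\ip{Dh(X^x(t))}{e^{-\iota t}\zeta}+h(X^x(t))N_t(\zeta)\bigr].
\]
Here $N_t(\zeta)$ does not depend on $x$, and $\|N_t(\zeta)\|_2\le C\|\zeta\|$ for all $t$. H\"older's inequality, \eqref{eq:class} and \eqref{eq:contr} yield
\[
\|DP_th(x)-DP_th(x')\|_*\le(w(x)+w(x'))\,d(x,x')\,\rho_t .
\]
By \eqref{eq:lipD}, $\|DP_th(x)\|_*\le w\rho_t$ with $x'=x$. Integrating over $t$ shows that $Df$ exists, is bounded by $w$ and is $w$-Lipschitz.

\emph{The equation.} Fix $x=(i,\xi)$ and put $v=f(\cdot,\xi)$. From the definition of $f$,
\begin{equation}\label{eq:smallt}
P_tf(x)-f(x)=t(\pi h-h(x))+o(t).
\end{equation}
If $i>0$, reflection before time $t$ has probability $O(t^m)$ for every $m$. Hence $f(X^x(t))=v(I^x(t))-t\ip{Df(x)}{\iota\xi}+o(t)$ in $L^1$. Apply It\^o's formula to $C^2$ functions touching $v$ from above or below at $i$. Together with \eqref{eq:smallt}, this shows that $v$ is a viscosity solution on $(0,\infty)$ of
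\begin{equation}\label{eq:ode}
v''+(\beta-ci-\ip{\iota}{\xi})v'=\pi h-h(i,\xi)+\ip{Df(i,\xi)}{\iota\xi}.
\end{equation}
This is a linear ordinary differential equation with continuous data. By the maximum principle, $v$ agrees on each compact interval with the classical solution that has the same end values. Since $v'$ is bounded near $0$, we get $v\in C^2[0,\infty)$.

If $i=0$, then in every $L^p$ we have $U(t)=O(\sqrt t)$, $I(t)=U(t)-\sqrt2W(t)+O(t)$ and $\xi(t)=\xi+U(t)G+O(t)$. Therefore
\[
P_tf(x)-f(x)=\bigl(v'(0)+\ip{Df(x)}{G}\bigr)\EE U(t)+O(t).
\]
As $\EE U(t)\ge\EE(\sqrt2W(t))^+-O(t)$ is of order $\sqrt t$, \eqref{eq:smallt} forces the boundary condition.

\emph{Regularity.} We have $|f_i|\le w$, and then $|f_{ii}|\le w$ by \eqref{eq:ode}. Since $Df$ is $w$-Lipschitz in $i$, $f_i$ is $w$-Lipschitz in $\xi$. Thus $f_i$ is $w$-Lipschitz, and by \eqref{eq:ode} so is $f_{ii}$.

\emph{Lipschitz functions of $Z$.} Let $h=h_0(z)$ with $z=\xi(\SSS)-i$ and $h_0(0)=0$. Choose $\Phi$ with $\Phi''=h_0$ and $\Phi(0)=\Phi'(0)=0$. Then $\Phi(z)$ is regular and satisfies the boundary condition, and $\cA\Phi(z)=h-\tilde h$ with $\tilde h=(\beta-ci)\Phi'(z)$. It\^o's formula gives $\pi h=\pi\tilde h$. The function $\tilde h/C$ satisfies \eqref{eq:class}. If $\tilde f$ solves \eqref{eq:poisson} for $\tilde h$, then $\tilde f-\Phi(z)$ solves it for $h$.
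\end{proof}

\section{Process-Level Error Bounds}\label{sec:path}

We use the following consequence of the Koml\'os--Major--Tusn\'ady theorem \cite{KMT76}; see \cite[Section~7.5]{EK86}. For $\tau\ge2$, a unit Poisson process $\Pi$ can be coupled with a Brownian motion $B$ so that $\|\sup_{t\le\tau}|\Pi(t)-t-B(t)|\|_2\le C\log\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
\emph{The coupling.} Apply this coupling to the increments of $A$ and of $S=\sum_kS_k$, independently on each interval $[j,j+1]$. Since $(\Lambda+\sum_k\mu_k)/n=2+O(\delta)$, we obtain a Brownian motion $W$ with
\[
\delta(S(t)-A(t))=\beta_nt-\sqrt2W(t)+\kappa(t),\qquad \Bigl\|\sup_{t\in[j,j+1]}|\kappa(t)-\kappa(j)|\Bigr\|_2\le C\delta\log n .
\]
The increments of $W$ after an integer time $j$ are independent of the system and of $W$ up to time $j$.

\emph{One interval.} Let $U^n$ be $\delta$ times the number of arrivals that find no idle server. Then $(X^n,U^n)$ solves \eqref{eq:sde} with perturbations
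\[
\psi=\kappa-\Theta-M_0-M_2,\qquad \chi=\Xi+M+O .
\]
The terms are as follows.
\begin{itemize}
\item $M_0$ and $M_2$ are $\delta$ times the compensated counts of potential completions at servers with no job and with at least two jobs. Their predictable quadratic variations are $\delta\int J^n$ and $\delta\int R^n$.
\item $M$ is the compensated sum of the jumps $\delta(\pt_{\mu_k}-G)$, at arrivals routed to a busy server $k$, and $-\delta\pt_{\mu_k}$, at completions by a server $k$ with at least two jobs. For each Borel set $B$, the martingale $M(B)$ has predictable quadratic variation at most $\delta(\bar U^n+\int R^n)$.
\item $O$ cancels those jumps that involve a third or later position in a queue. It is constant on intervals where $H^n=0$, and its variation is at most $C\delta(A+S)$.
\end{itemize}
Apply Doob's inequality, Minkowski's inequality in the integral defining $\|\cdot\|$, and Lemma~\ref{lem:mom}. On each unit interval, the suprema of the increments of $M_0$, $M_2$ and $M$ are $O(n^{-1/4})$ in $L^2$. Those of $O$ and $H^n$ are $O(e^{-\gamma\sqrt n})$.

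Let $X^{(j)}$ solve \eqref{eq:sde} on $[j,\infty)$ from $X^n(j)$, and put $e_j=\sup_{[j,j+1]}d(X^n,X^{(j)})$. Lemma~\ref{lem:pert} gives $\|e_j\|_2\le C(n^{-1/4}+\varepsilon_n)$.

\emph{All intervals.} We have $X=X^{(0)}$, and for $t\in[m,m+1]$,
\[
d(X^n(t),X(t))\le e_m+\sum_{j<m}d\bigl(X^{(j+1)}(t),X^{(j)}(t)\bigr).
\]
Condition on the past at time $j+1$ and apply \eqref{eq:contr}. Since $\min\{1,u\}\le u^\alpha$ for $\alpha\in(0,1]$, the supremum of the $j$th summand has mean at most
\[
Ce^{-\alpha\gamma(m-j-1)}\,\EE\Bigl[e_j\exp\bigl(\alpha C(|X^n(j+1)|+|X^{(j)}(j+1)|)\bigr)\Bigr].
\]
For a small constant $\alpha$, the exponential inside the expectation is bounded in $L^2$ by Lemma~\ref{lem:mom}. The Cauchy--Schwarz inequality and summation over $j$ prove the upper bound.

\emph{The lower bound.} We have
\begin{equation}\label{eq:Idrift}
I^n(t)=I^n(0)+\int_0^t(\beta_n-J^n-R^n)\,ds+\bar U^n(t)+M_I(t),
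\end{equation}
where the martingale $M_I$ has jumps of size $\delta$ and predictable quadratic variation growing at rate at most $C$. So there is a constant $\tau\in(0,1)$ such that $I^n\ge1/2$ on $[0,\tau]$ with probability at least $3/4$. On this event,
\[
Y^n(\tau)-\ip{e^{-\iota\tau}}{\xi^n(0)}=\delta\sum_{k:\,q_k(0)=2}\bigl(\II(S_k(\tau)=0)-e^{-\mu_k\tau}\bigr).
\]
The sum has $\lfloor\sqrt n\rfloor$ independent bounded terms whose variances are bounded below. By the Berry--Esseen theorem, the right-hand side exceeds $n^{-1/4}/C$ in absolute value with probability at least $1/2$. Both events hold with probability at least $1/4$. On their intersection, either $\sup_{[0,1]}d(X^n,X)\ge1/2$, or $X$ is not reflected on $[0,\tau]$. In the latter case $Y(\tau)=\ip{e^{-\iota\tau}}{\xi(0)}$, which forces $\sup_{[0,1]}d(X^n,X)\ge n^{-1/4}/C$.
\end{proof}

\section{Analysis of Stationary Distributions}\label{sec:stat}

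In this section the system is stationary, and functions are evaluated at $X^n(t)$.

\subsection{The Generator Expansion}

\begin{lemma}\label{lem:exp}
For regular $f$,
\begin{equation}\label{eq:exp}
\EE\bigl[f_{ii}+(\beta_n-J-R)f_i-\ip{Df}{\iota\xi}\bigr]+\EE\int_0^1\bigl(f_i+\ip{Df}{g_t}\bigr)d\bar U=O(\delta).
\end{equation}
Moreover, let $\Theta'$ and $\Xi'$ be real and measure-valued adapted processes that start at $0$ and have bounded time derivatives. Then
\begin{equation}\label{eq:ibp}
\Bigl|\EE\int_0^1f_i\,d\Theta'\Bigr|\le C\Bigl\|\sup_{[0,1]}|\Theta'|\Bigr\|_2,\qquad
\Bigl|\EE\int_0^1\ip{Df}{d\Xi'}\Bigr|\le C\Bigl\|\sup_{[0,1]}\|\Xi'\|\Bigr\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Stationarity gives $\EE\int_0^1\cG f\,dt=0$. The event $\{H>0\}\cup\{Y=\sqrt n\}$ has probability at most $Ce^{-\gamma\sqrt n}$. All terms are at most $n^C$, since $|X^n|\le\sqrt n$, so this event is negligible. Outside it,
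\begin{align*}
\cG f={}&\Lambda\II(I>0)\bigl[f(I-\delta,\xi)-f\bigr]+\Lambda\II(I=0)\int\bigl[f(0,\xi+\delta\pt_\mu)-f\bigr]g_t(d\mu)\\
&+\bigl(\Lambda+\sqrt n(\beta_n-J-R)\bigr)\bigl[f(I+\delta,\xi)-f\bigr]+\sum_{k:\,q_k=2}\mu_k\bigl[f(I,\xi-\delta\pt_{\mu_k})-f\bigr].
\end{align*}
Expand the symmetric second difference in $i$ to second order, and all other differences to first order. Since $\Lambda\delta^2=1+O(\delta)$ and the last sum has $\sqrt nY$ terms,
\[
\cG f=f_{ii}+(\beta_n-J-R)f_i-\ip{Df}{\iota\xi}+\Lambda\delta\,\II(I=0)\bigl(f_i+\ip{Df}{g_t}\bigr)+O\bigl(w(\delta+\II(I=0))\bigr).
\]
By Lemma~\ref{lem:mom}, $\EE\int_0^1w\II(I=0)\,dt\le C\delta\,\EE\int_0^1w\,d\bar U\le C\delta$. This proves \eqref{eq:exp}.

Now let $\phi$ be $f_i$ or $Df$, the latter with the norm $\|\cdot\|_*$. Then $\phi$ is $w$-Lipschitz, and its second difference in $i$ with step $\delta$ is at most $\delta^2w$. For $f_i$ this holds because $f_{ii}$ is $w$-Lipschitz. For $Df$, apply \eqref{eq:lipD} to the second difference of $f$, which is $\delta^2w$-Lipschitz in $\xi$ for the same reason. Hence $|\cG\phi|\le w(1+\sqrt n\,\II(I=0))$ in every state, and $\|\int_0^1|\cG\phi|\,dt\|_2\le C$ by Lemma~\ref{lem:mom}. The product rule gives
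\[
\EE\int_0^1f_i\,d\Theta'=\EE\bigl[f_i(X^n(1))\Theta'(1)\bigr]-\EE\int_0^1\Theta'\,\cG f_i\,dt,
\]
and similarly for $Df$ and $\Xi'$. The Cauchy--Schwarz inequality yields \eqref{eq:ibp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Existence and uniqueness of $\pi$ are in Proposition~\ref{prop:contr}. Insert the solution of \eqref{eq:poisson} into \eqref{eq:exp}. This gives
\[
\EE h(X^n)-\pi h=-\EE\int_0^1f_i\,d\Theta+\EE\int_0^1\ip{Df}{d\Xi}+O(\delta),
\]
and \eqref{eq:ibp} proves the upper bound.

For the lower bound take $h(i)=\operatorname{dist}(i,\delta\mathbb Z)$, so that $h(I^n)=0$. Choose $\Phi$ with $\Phi''=h-\delta/4$ and $\Phi'(0)=0$. Then $\Phi'$ is periodic and $|\Phi'|\le\delta^2$. It\^o's formula under $\pi$ gives $\pi h=\delta/4+O(\delta^2)$.
\end{proof}

\subsection{The Error of the JFSQ Diffusion}

For $u\in\SSS$, let $N_u$ be the number of idle servers with rate above $u$. Then
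\begin{equation}\label{eq:layer}
J-aI=\delta\int_a^bN_u\,du .
\end{equation}
Writing $m=m_n(u)$, the process $N_u$ jumps up at rate
\begin{equation}\label{eq:birth}
B_u=\Lambda-nm+\sqrt n(\beta_n-r_u),\qquad\text{where }0\le r_u\le J+R .
\end{equation}
Let $\tilde N_u$ have the same upward jumps as $N_u$, and decrease by one at every arrival at which it is positive. If $\tilde N_u(0)\le N_u(0)$, then $\tilde N_u\le N_u$ at all times. If the fastest idle server is always chosen, $N_u$ itself has these dynamics. A direct calculation gives
\begin{equation}\label{eq:Nsq}
\cG(\tilde N_u^2+\tilde N_u)=2B_u-2(\Lambda-B_u)\tilde N_u .
\end{equation}
The following averaging estimate is proved in Appendix~\ref{app:rules}.

\begin{lemma}\label{lem:avg}
Suppose either that $\tilde N_u(0)=0$ for all $u$, or that the fastest idle server is chosen and $\tilde N_u=N_u$. Then $\|\tilde N_u(t)\|_2\le Cs_u$, where $s_u=\sqrt n/(1+\sqrt n\,m_n(u))$. Moreover,
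\[
\tilde\Theta(t)=\int_0^t\Bigl(\delta\int_a^b\tilde N_u\,du-\varrho_n\Bigr)ds\quad\text{satisfies}\quad\Bigl\|\sup_{[0,1]}|\tilde\Theta|\Bigr\|_2\le C(\delta+\omega_{n,2}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:jfsq}]
The upper bounds follow from Theorem~\ref{thm:stat} and Proposition~\ref{prop:rules}. Since $d_n\ge\delta/5$, it suffices to show that $d_n+C\delta$ dominates both $\omega_{n,1}/C$ and $\omega_n^+(C)/C$.

Flow balance gives $\EE J=\beta_n$, and the equation for $Z$ gives $\pi(i)=\beta_n/a$. By \eqref{eq:layer}, the test function $h=i$ yields
\[
d_n\ge\frac\delta a\int_a^b\EE N_u\,du .
\]
If $m_n(u)\le1/2$, then $\EE B_u\ge n/4$ and $\Lambda-B_u\le nw/s_u$ by \eqref{eq:birth}. Taking expectations in \eqref{eq:Nsq} and using Lemma~\ref{lem:avg},
\[
s_u/4\le\EE[wN_u]\le(\EE N_u)^{1/2}(\EE[w^2N_u])^{1/2}\le C(s_u\,\EE N_u)^{1/2}.
\]
So $\EE N_u\ge s_u/C$. If $m_n(u)>1/2$, then $s_u\le2$. Integrating over $u$ gives $d_n\ge\varrho_n/C-C\delta$.

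Next take $h=\ip{b-\iota}{\xi}$. Mass away from $b$ decays in \eqref{eq:sde} and is never replenished, so $\pi h=0$. Only $n(1-F_n(u))$ servers are faster than $u$. Hence
\[
Cd_n\ge\EE h(X^n)=\int_a^b\EE\,\xi^n([a,u])\,du\ge\int_a^b\EE\bigl(Y-\sqrt n(1-F_n(u))\bigr)^+du .
\]
For the total number of jobs $Q$, flow balance gives $\Lambda\PP(Q=j)\le(\sum_k\mu_k)\PP(Q=j+1)$. Also $\Lambda/\sum_k\mu_k\ge e^{-C\delta}$, and $\PP(Z+H\ge-C)\ge1/2$ by Lemma~\ref{lem:mom}. Therefore $\PP(Z+H\ge s+1)\ge e^{-Cs}/C$ for $s\ge0$. Since $Y\ge Z$,
\[
\EE(Y-s)^+\ge e^{-Cs}/C-\PP(H>0).
\]
Thus $d_n\ge\omega_n^+(C)/C-C\delta$.
\end{proof}

\subsection{Optimality of JFSQ}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Consider the diffusion with parameters $(\beta_n-\varrho,a,\pt_b)$, where $0\le\varrho\le\beta_n/2$. If $\xi(0)$ is a multiple of $\pt_b$, then
\[
dZ=(\varrho-\beta_n+a(Y-Z))\,dt+\sqrt2\,dW,\qquad Y(t)=\max\Bigl\{e^{-bt}Y(0),\ \sup_{s\le t}e^{-b(t-s)}Z(s)\Bigr\}.
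\]
Take two solutions with $Z(0)\le Z'(0)$ and $Y(0)\le Y'(0)$, and let $D(t)=\sup_{s\le t}(Z(s)-Z'(s))^+$. Then $Y-Y'\le D$ and $D(t)\le a\int_0^tD\,ds$, so $D=0$. The dynamics therefore preserve the order of $(Z,Y)$.

Let $f(i,y)$ be the function $\int_0^\infty(P_th-\pi h)\,dt$ for $h(Z,Y)$, evaluated at $(i,y\pt_b)$. It is nondecreasing in $z=y-i$ for fixed $y$, and in $y$ for fixed $z$. That is,
\[
-f_i\ge0,\qquad f_i+f_y\ge0 .
\]
Apply \eqref{eq:exp} to the regular function $(i,\xi)\mapsto f(i,\xi(\SSS))$. Its boundary term vanishes by \eqref{eq:poisson}. Since $\EE H=O(\delta)$, every tie-breaking rule $\sigma$ satisfies
\begin{equation}\label{eq:verify}
h^\sigma-\pi h=\EE\bigl[-f_i\,(J-aI-\varrho)\bigr]+\EE\bigl[(f_i+f_y)(bY-R)\bigr]+O(\delta).
\end{equation}
The second term is nonnegative because $R\le bY$.

\emph{Tie-breaking rules.} If $\varrho_n>\beta_n/2$, then $\omega_{n,2}\ge1/C$ by the Cauchy--Schwarz inequality, and the claim follows from Lemma~\ref{lem:mom}. Otherwise take $\varrho=\varrho_n$ and start each $\tilde N_u$ at $0$. By \eqref{eq:layer}, the first term in \eqref{eq:verify} is at least $-\EE\int_0^1f_i\,d\tilde\Theta$. Lemma~\ref{lem:avg} and \eqref{eq:ibp} give $h^\sigma\ge\pi h-C(\delta+\omega_{n,2})$. The corrected bound in Theorem~\ref{thm:jfsq} completes the case $r=2$.

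\emph{All routing policies.} Take $\varrho=0$. Consider the JSQ system in which, at all times, the $j$th fastest server works on the $j$th longest queue \cite{BBM25,BMT26}. We mark its quantities with a circle. Lemma~\ref{lem:mom} applies to it, and $(I^\circ,Y^\circ)$ has the transition rates used in deriving \eqref{eq:verify}. As $J^\circ\ge aI^\circ$, we obtain $h^\circ\ge\pi h-C\delta$.

It remains to show that $h^\sigma\ge h^\circ$ for any policy $\sigma$. Let $Q_j$ count the queues of length at least $j$, and put $Q_{+j}=\sum_{l\ge j}Q_l$. Start both systems in the same state, with common arrivals and common potential completions at rate $\sum_k\mu_k$. Give each potential completion a common uniform mark in $[0,\sum_k\mu_k]$. In each system, let it decrease $Q_{+j}$ exactly when the mark lies below the total service rate of the queues of length at least $j$.

We claim that the inequalities $Q^\circ_{+j}\le Q_{+j}$, $j\ge1$, are preserved. Suppose they hold, with equality at $j$. Then $Q_j^\circ\ge Q_j$, and $Q^\circ_{j-1}\le Q_{j-1}$, with $Q_0=Q_0^\circ=n$. By the first inequality, any completion that decreases $Q_{+j}$ also decreases $Q^\circ_{+j}$. An arrival increases $Q^\circ_{+j}$ only if $Q^\circ_{j-1}=n$. In that case $Q_{j-1}=n$, so it also increases $Q_{+j}$. This proves the claim.

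The comparison chain is ergodic, and $h$ is bounded below on its state space. Fatou's lemma gives $h^\sigma\ge h^\circ$. The uncorrected upper bound in Theorem~\ref{thm:jfsq} completes the case $r=1$.
\end{proof}

\section{Conclusion}

The measure-valued diffusion of \cite{BMT26} approximates heterogeneous JSQ systems uniformly in time and with infinite buffers. The optimal rates are $n^{-1/4}$ for paths and $n^{-1/2}$ for stationary expectations, and random tie-breaking attains both. Under JFSQ, idle servers slightly faster than the slowest ones cause a further error. For uniform rates this error has order $n^{-1/2}\log n$ and amounts to a change of drift.

Some questions remain. The finite-horizon theorem of \cite{BMT26} allows time-varying fairness and routing limits, and initial states with mass at the third and higher levels. We have not treated these. We have not tracked the dependence of the constants on the spare capacity. Finally, for uniform rates we do not know whether the $O(\log n)$ gap to the best routing policy can be reduced to the $O(1)$ that we prove for tie-breaking rules.

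\appendix
\section{Proof of Lemma~\ref{lem:mom}}\label{app:mom}

Regard $\varphi$ as a function of $(z,i)$, and put $\kappa=b/a$. Then $\varphi_z=z/\varphi$ and $\varphi_i=\kappa i/\varphi$, and the second derivatives are $O(1/\varphi)$. Suppose $aI\le J\le bI$, $R\ge aY$ and $\beta\in[1/(2K),K]$. With $Z=Y-I$,
\begin{equation}\label{eq:key}
\begin{aligned}
Z(J-\beta)+\kappa I(\beta-J-R)&\le(b-\kappa a)IY-\beta Y+(1+\kappa)(\beta I-aI^2)\\
&\le C-\frac{I+Y}{2K}.
\end{aligned}
\end{equation}

(i) For the diffusion take $J=cI$. Reflection does not change $Z$, and $\varphi_i=0$ at $I=0$, so It\^o's formula for $\varphi$ has no boundary term. By \eqref{eq:key}, the drift of $\varphi$ is at most $-\gamma$ outside a bounded set. The gradient of $\varphi$ is bounded, so $\cA e^{\theta\varphi}\le-\gamma e^{\theta\varphi}+C$ for small $\theta$. This gives the first claim. The second follows from Jensen's inequality, since $u\mapsto(C_p+\log u)^p$ is concave on $[1,\infty)$ for large $C_p$.

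(ii) Let $\ell=\min_kq_k$, $R_3=\delta\sum_{q_k\ge3}\mu_k$ and $V=\varphi+H$. The drift of $I$ is given in \eqref{eq:Idrift}, and
\[
\cG Z=J-\beta_n+R_3-\Lambda\delta\,\II(\ell\ge2),\qquad \cG H=\Lambda\delta\,\II(\ell\ge2)-R_3 .
\]
Jumps are $O(\delta)$ and occur at total rate $O(n)$. Taylor's formula and \eqref{eq:key} give
\[
\cG V\le\frac{C-(I+Y)/(2K)}{\varphi}+(1-\varphi_z)\bigl(\Lambda\delta\,\II(\ell\ge2)-R_3\bigr).
\]
We have $1-\varphi_z\ge0$. On $\{\ell\ge2\}$ we have $Z=\sqrt n$ and $I=0$, so $(1-\varphi_z)\Lambda\delta\le C\delta\le C/\varphi$. Hence $\cG V\le-\gamma+C\II(I+Y\le K_0)$ for a constant $K_0$. For small $\theta\le1/K_0$,
\[
\cG e^{\theta V}\le-\gamma e^{\theta V}+Ce^{\theta H}\II(I+Y\le K_0).
\]
Put $\cP=\sum_k(e^{(q_k-2)^+}-1)$. Since $H\le Y\max_k(q_k-2)^+$, the last term is at most $C(1+\cP)$. On $\{\ell\ge2\}$ we have $V\ge\sqrt n(\ell-1)$, and so
\begin{equation}\label{eq:P}
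\cG\cP\le-\tfrac a2\cP+\Lambda e^{\ell-1}\II(\ell\ge2)\le-\tfrac a2\cP+e^{-\theta\sqrt n/2}e^{\theta V}.
\end{equation}
For a large constant $L$, the function $\cV^n=e^{\theta V}+L\cP$ therefore satisfies $\cG\cV^n\le-\gamma\cV^n+C$.

Foster's criterion now gives stationary versions of Markovian rules. Under Assumption~\ref{asm:init} we get $\sup_t\EE\cV^n(t)\le C$, using in the stationary case the truncation argument from Proposition~\ref{prop:contr}. The process $\cV^n(t)+C(s+1-t)$ is a nonnegative supermartingale on $[s,s+1]$. Thus $\PP(\sup_{[s,s+1]}\cV^n>u)\le C/u$, which gives the exponential moment. The bound on $\bar U^n$ follows from \eqref{eq:Idrift} and Burkholder's inequality.

By \eqref{eq:P}, $\PP(H(s)>0)\le\EE\cP(s)\le Ce^{-\gamma\sqrt n}$. The process $H$ can leave $0$ only at an arrival with $Y=\sqrt n$. The mean number of such arrivals per unit time is at most $C\Lambda e^{-\gamma\sqrt n}$, which proves the last bound. Nothing in the argument requires a server to stay with one queue. \qed

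\section{Proofs of Lemma~\ref{lem:avg} and Proposition~\ref{prop:rules}}\label{app:rules}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Fix $u$, and write $N=\tilde N_u$ and $m=m_n(u)$. We show that
\begin{equation}\label{eq:oneu}
\Bigl\|\sup_{t\le1}\Bigl|\int_0^t\Bigl(\delta N-\frac1{1+\sqrt nm}\Bigr)ds\Bigr|\Bigr\|_2\le C\Bigl(\delta+\frac1{(1+\sqrt nm)^2}\Bigr).
\end{equation}
Integration over $u$ then gives the bound on $\tilde\Theta$. If $\sqrt nm<2K$, both \eqref{eq:oneu} and the moment bound follow from $N\le\sqrt nI$.

Let $\sqrt nm\ge2K$. By \eqref{eq:birth}, $B_u\le\Lambda-nm/2$. So $N$ is stochastically dominated by a stationary $M/M/1$ queue with this arrival rate and service rate $\Lambda$. Hence $\|N(t)\|_p\le C_p/m$, which includes the moment bound. Since $\cG N^4\le Cn(1+N^2)$, Doob's inequality gives
\[
\EE\sup_{[0,1]}N^4\le C\bigl(m^{-4}+nm^{-2}+\sqrt n\,m^{-3}\bigr)\le Cnm^{-2}.
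\]
By \eqref{eq:birth}, equation \eqref{eq:Nsq} can be rewritten as
\[
N-\frac1m=-\frac{\cG(N^2+N)}{2nm}+O\Bigl(1+\frac{\delta w(1+N)}m\Bigr).
\]
Integrate in time. The suprema of $N^2+N$ and of its martingale part are both $O(\sqrt n/m)$ in $L^2$. Therefore $\|\sup_{t\le1}|\int_0^t(N-1/m)\,ds|\|_2\le C(1+\delta/m^2)$. Multiplying by $\delta$ and using $|\delta/m-(1+\sqrt nm)^{-1}|\le(\sqrt nm)^{-2}$ proves \eqref{eq:oneu}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rules}]
(i) Let $N=\sqrt nI$ and $T=\sum_{q_k=0}(\mu_k-c_n)$, so that $J-c_nI=\delta T$. By the choice of $c_n$,
\[
\sum_{q_k=1}\mu_k(\mu_k-c_n)=-\sum_{q_k\ne1}\mu_k(\mu_k-c_n)=O(\sqrt nw).
\]
For the random rule put $\Psi=NT$. An arrival with $N\ge1$ changes $\Psi$ by $T(-2+1/N)$ on average. When server $k$ becomes idle, $\Psi$ changes by $T+(N+1)(\mu_k-c_n)$.

For longest-idle-first put $\Psi=\sum_{q_k=0}j_k(\mu_k-c_n)$, where $j_k$ is the position of server $k$ in the list of idle servers. An arrival changes $\Psi$ by $-T$. When server $k$ becomes idle, $\Psi$ changes by $(N+1)(\mu_k-c_n)$.

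Servers become idle at total rate $\Lambda+O(\sqrt nw)$. So in both cases $\cG\Psi=-\Lambda T+O(nw)$. Also $|\Psi|\le nw$, and the jumps of $\Psi$ are at most $\sqrt nw$. By Doob's inequality and Lemma~\ref{lem:mom}, the supremum of $|\Lambda\int T\,dt|$ over a unit interval is $O(n)$ in $L^2$. This proves (i).

(ii) The second claim is Lemma~\ref{lem:avg} combined with \eqref{eq:layer}. For the first, let $\sqrt nm\ge2K$. By \eqref{eq:birth} and \eqref{eq:Nsq}, $nmN_u\le Cn-\cG(N_u^2+N_u)$. Since $N_u\le\sqrt nI$, the function $N_u^2+N_u$ and its martingale increment over a unit interval are $O(n)$ in $L^2$. Thus $\|\int_s^{s+1}N_u\,dt\|_2\le C/m$. For every $u$, this norm is also at most $C\sqrt n$. Now use \eqref{eq:layer}.

(iii) For the random rule, when $I=0$ and $Y<\sqrt n$, $g_t$ is the empirical law of the rates of the servers with one job. Hence $\|g_t-F_n\|\le C\delta Y$, and this bound is trivial when $Y=\sqrt n$. Lemma~\ref{lem:mom} gives the first claim.

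For the fastest rule, suppose that $I=0$ and the chosen server has rate at most $u$. Then every faster server holds at least two jobs, so $Y\ge\sqrt n(1-F_n(u))$. Since $\|\pt_\mu-\pt_b\|=\int_a^b\II(\mu\le u)\,du$,
\[
\sup_{t\in[s,s+1]}\|\Xi(t)-\Xi(s)\|\le\bigl(\bar U(s+1)-\bar U(s)\bigr)\int_a^b\II\Bigl(\sup_{[s,s+1]}Y\ge\sqrt n(1-F_n(u))\Bigr)du .
\]
Minkowski's and H\"older's inequalities, together with Lemma~\ref{lem:mom}, bound the $L^2$ norm by $C\omega_n^+(\gamma)$.
\end{proof}

\begin{thebibliography}{BMT26}
\bibitem[Ata08]{Ata08} R. Atar, Central limit theorem for a many-server queue with random service rates, \emph{Ann. Appl. Probab.} 18 (2008), 1548--1568.
\bibitem[BM19]{BM19} S. Banerjee and D. Mukherjee, Join-the-shortest queue diffusion limit in Halfin--Whitt regime: tail asymptotics and scaling of extrema, \emph{Ann. Appl. Probab.} 29 (2019), 1262--1309.
\bibitem[BBM25]{BBM25} S. Bhambay, B. B\"uke and A. Mukhopadhyay, Asymptotic optimality of the speed-aware join-the-shortest-queue in the Halfin--Whitt regime for heterogeneous systems, \emph{Stoch. Syst.} 15 (2025), 147--193.
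\bibitem[Bra20]{Bra20} A. Braverman, Steady-state analysis of the join-the-shortest-queue model in the Halfin--Whitt regime, \emph{Math. Oper. Res.} 45 (2020), 1069--1103.
\bibitem[Bra23]{Bra23} A. Braverman, The join-the-shortest-queue system in the Halfin--Whitt regime: rates of convergence to the diffusion limit, \emph{Stoch. Syst.} 13 (2023), 1--39.
\bibitem[BD17]{BD17} A. Braverman and J. G. Dai, Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems, \emph{Ann. Appl. Probab.} 27 (2017), 550--581.
\bibitem[BMT26]{BMT26} B. B\"uke, A. Mukhopadhyay and \"O. Tekin, Load balancing with individually heterogeneous servers, arXiv:2607.13748 (2026).
\bibitem[BQ23]{BQ23} B. B\"uke and W. Qin, Many-server queues with random service rates: a unified framework based on measure-valued processes, \emph{Math. Oper. Res.} 48 (2023), 748--783.
\bibitem[EG18]{EG18} P. Eschenfeldt and D. Gamarnik, Join the shortest queue with many servers. The heavy-traffic asymptotics, \emph{Math. Oper. Res.} 43 (2018), 867--886.
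\bibitem[EK86]{EK86} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem[Gur14]{Gur14} I. Gurvich, Diffusion models and steady-state approximations for exponentially ergodic Markovian queues, \emph{Ann. Appl. Probab.} 24 (2014), 2527--2559.
\bibitem[HMS11]{HMS11} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} 149 (2011), 223--259.
\bibitem[HW81]{HW81} S. Halfin and W. Whitt, Heavy-traffic limits for queues with many exponential servers, \emph{Oper. Res.} 29 (1981), 567--588.
\bibitem[KMT76]{KMT76} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. II, \emph{Z. Wahrsch. Verw. Gebiete} 34 (1976), 33--58.
\bibitem[Kur78]{Kur78} T. G. Kurtz, Strong approximation theorems for density dependent Markov chains, \emph{Stochastic Process. Appl.} 6 (1978), 223--240.
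\bibitem[LY25]{LY25} X. Liu and L. Ying, Zero-waiting load balancing with heterogeneous servers in heavy traffic, arXiv:2509.23918 (2025).
\bibitem[PY26]{PY26} G. Pang and W. You, Exponential ergodicity and invariant distribution of a degenerate reflected SDE with stable noise, arXiv:2610.39471 (2026).
\bibitem[You26]{You26} W. You, Routing information and stationary limits in many-server load balancing, arXiv:2611.19766 (2026).
\end{thebibliography}

\end{document}
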